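\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\gU}{\Upsilon}
\newcommand{\gep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}

\title[Fluctuations of H\"older-constrained LPP]{H\"older-constrained Last-Passage Percolation: precise asymptotics and non-Tracy--Widom fluctuations}
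\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Torri introduced a version of Hammersley's Last-Passage Percolation (LPP) in which consecutive points of a path obey a $\gamma$-H\"older condition. They showed that the best path through $m$ uniform points collects a number $\cL_m$ of order $m^{1/(1+\gamma)}$. For the Poissonian model at distance $t$, they conjectured Tracy--Widom fluctuations of order $t^{1/3}$, whatever the value of $\gamma$.
We prove that $\cL_m/m^{1/(1+\gamma)}$ converges almost surely for every $\gamma>0$, and that the conjecture is false for every $\gamma>3$. For large $\gamma$ we show that the fluctuation exponent is at most $5/\log\gamma$, with exponential tail bounds around the first-order term.
\end{abstract}

\maketitle

\section{Introduction}

We start with what is known about Hammersley's LPP and its H\"older-constrained version. The results are stated in Section~\ref{sec:results}. Section~\ref{sec:LLN} proves the law of large numbers. Section~\ref{sec:pieces} describes how to cut a path at its long jumps, and Section~\ref{sec:proofs} uses this to prove the results on fluctuations. The value of the limiting constant is discussed in Appendix~\ref{app}.

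\subsection{Hammersley's LPP and its fluctuations}

The longest increasing sequence among $m$ uniform points of a square has about $2\sqrt m$ elements \cite{Ha,LS,VK}. In the Poissonian version at distance $t$, the fluctuations are of order $t^{1/3}$ and follow the Tracy--Widom GUE law \cite{BDJ}, while optimal paths wander at distance $t^{2/3+o(1)}$ from the diagonal \cite{Jo}. These properties are the signature of the KPZ universality class. The only fact about the Tracy--Widom distribution function that we need is its lower tail \cite{BBD}:
\begin{equation}\label{TWtail}
\log F_{\rm GUE}(-u)\sim -u^3/12\qquad\text{as }u\to+\infty .
\end{equation}

\subsection{The H\"older constraint}

Fix $\gamma>0$. The two coordinates of a point of $\bbR^2$ are called its time and its position. A \emph{chain} is a finite set $\Delta=\{(t_i,x_i)\}_{1\le i\le k}$ with $t_1<\dots<t_k$ and
\begin{equation}\label{chain}
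|x_i-x_{i-1}|\le (t_i-t_{i-1})^{\gamma}\qquad\text{for }2\le i\le k .
\end{equation}
It goes \emph{from $z$ to $z'$} if it is still a chain when $z$ is put before it and $z'$ after it. It is \emph{rooted} if $(0,0)$ can be put before it. These extra points are not counted in its size $|\Delta|$.

Let $A,t,x>0$, and take $m$ independent uniform points in $[0,t]\times[-x,x]$. The H$_\gamma$-LPP of Berger and Torri \cite{BT} is the largest size $\cL_m$ of a rooted chain made of these points, when the right-hand side of \eqref{chain} is multiplied by $A$. Set
\[
T_m:=\Big(\frac{A t^\gamma m}{2x}\Big)^{1/(1+\gamma)} .
\]
Theorem~2.1 of \cite{BT} gives tail bounds which imply that, almost surely, $\cL_m/T_m$ eventually stays between two positive constants. The convergence of this ratio is left open there.

Now let $\gU$ be a Poisson point process of intensity $1$ on $\bbR^2$, and let $\cL(t)$ be the largest size of a chain of $\gU$ from $(0,0)$ to $(t,0)$. Then $\cL(t)/t$ converges to a constant $\tC_\gamma$, see \cite[Prop.~2.5]{BT} or Section~\ref{sec:LLN} below. Simulations led to the following prediction.

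\begin{conj}[{\cite[Conj.~A.1]{BT}}]
For every $\gamma\ge0$ there is $c_\gamma>0$ such that $(\cL(t)-\tC_\gamma t)/(c_\gamma t^{1/3})$ converges in distribution to $F_{\rm GUE}$ as $t\to\infty$.
\end{conj}

The case $\gamma=1$ is Hammersley's model; other Lipschitz constraints are treated by Basdevant and Gerin \cite{BG}. Orders of magnitude for several classes of regular curves go back to \cite{ADHT}. A closely related model is the directed first-passage percolation with unbounded jumps of \cite{CFNY}, for which Nakajima \cite{Na} bounded the fluctuations at distance $n$ by $n^{1/2+o(1)}$. In another direction, an exponent $1/2-\gep$ has recently been obtained for rotationally invariant first-passage percolation by Basu, Sidoravicius and Sly \cite{BSS} and by Armstrong and Bou-Rabee \cite{AB}. Like theirs, our proof of Theorem~\ref{thm:exponent} is an induction on scales, but the gain at each step comes from long jumps. We know of no earlier result on the conjecture for $\gamma\ne1$.

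\section{H\"older LPP: first order and fluctuations}\label{sec:results}

\subsection{Uniform points in a box}

Our first result identifies the first order of $\cL_m$.

\begin{theorem}\label{thm:LLN}
For every $\gamma>0$ and all $A,t,x>0$, we have $\cL_m/T_m\to\tC_\gamma$ a.s.\ as $m\to\infty$.
\end{theorem}

In particular the box does not change the constant, contrary to what is suggested in \cite[Rem.~2.6]{BT} for the case of large transversal fluctuations. The value $\gamma=0$ has to be excluded, since then $\cL_m=m$ for all $A\ge 2x$.

For large $\gamma$, the error in Theorem~\ref{thm:LLN} is a very small power of the main term.

\begin{theorem}\label{thm:exponent}
There is $\gamma_0<\infty$ such that the following holds for $\gamma\ge\gamma_0$, with $\chi:=5/\log\gamma$. There is a constant $K$, depending only on $\gamma$ and $x/(At^\gamma)$, such that whenever $T_m\ge1$ and $u\ge0$,
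\begin{align}
\bbP\big(\cL_m\ge \tC_\gamma T_m+u\,T_m^{\chi}\big)&\le K e^{-u/K},\label{upper}\\
\bbP\big(\cL_m\le \tC_\gamma T_m-u\,T_m^{\chi}\big)&\le K e^{-u^\gamma/K}.\label{lower}
\end{align}
The same bounds hold with $(\cL(T),T)$ in place of $(\cL_m,T_m)$, for all $T\ge1$.
\end{theorem}

Hence $\mathrm{Var}\,\cL(t)=O(t^{10/\log\gamma})$, and the fluctuation exponent tends to $0$ as $\gamma\to\infty$. For large $\gamma$, even the scale $t^{1/3}$ in the conjecture is therefore wrong. Our $\gamma_0$ is very large, and we have not tried to optimize it.

\subsection{Poissonian point-to-point version: the Tracy--Widom conjecture}

The next result needs no largeness assumption on $\gamma$.

\begin{theorem}\label{thm:tail}
Let $\gamma>1$ and $1/\gamma<\chi<1$. Suppose that the family $t^{-\chi}(\cL(t)-\tC_\gamma t)$, $t\ge1$, is tight. Then there is $c>0$ such that, for all large $u$,
\[
\limsup_{t\to\infty}\bbP\big(\cL(t)\le \tC_\gamma t-u\,t^\chi\big)\le e^{-cu^\gamma}.
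\]
\end{theorem}

For $\gamma>3$ we may take $\chi=1/3$. The conjecture would give tightness, and the conclusion would then contradict \eqref{TWtail}.

\begin{corollary}\label{cor}
The conjecture is false for every $\gamma>3$.
\end{corollary}

For $2<\gamma\le3$ we prove less: a Tracy--Widom limit and transversal fluctuations $t^{2/3+o(1)}$ cannot both hold. In this sense, the H$_\gamma$-LPP is outside the KPZ class for every $\gamma>2$.

\begin{proposition}\label{prop:two}
Let $\gamma>2$, and suppose that $t^{-1/3}(\cL(t)-\tC_\gamma t)$ converges in distribution to a random variable which is not bounded from below. If $w_t=o(t^{\gamma/3})$, then the probability that some optimal chain for $\cL(t)$ lies in $[0,t]\times[-w_t,w_t]$ tends to $0$.
\end{proposition}

\begin{remark}
Here is the heuristic picture. A jump of length $y$ takes time $y^{1/\gamma}$. By giving up $ut^{1/3}$ points, a path can thus reach any position within distance of order $u^\gamma t^{\gamma/3}$. If nearly optimal paths fit in strips of width $t^{\gamma/3}$, it can choose among about $u^\gamma$ independent strips, and a deficit $ut^{1/3}$ requires all of them to be bad. The main work in Theorem~\ref{thm:tail} is to prove this confinement without any curvature assumption.
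\end{remark}

\section{Proof of the law of large numbers}\label{sec:LLN}

From now on, chains are subsets of $\gU$ unless stated otherwise. Constants $c,K$ may change from line to line.

\subsection{Strips and de-Poissonization}

Let $M(t,w)$ be the largest size of a chain in $[0,t]\times[0,w]$. It is subadditive in time, so by Kingman's theorem $M(t,w)/t$ converges a.s.\ and in $L^1$ to a constant $\tc(w)$, non-decreasing in $w$. Two chains of this strip can be concatenated as soon as they are separated by a time $w^{1/\gamma}$. Therefore
\begin{equation}\label{strip}
\tc(w)\,t\le\bbE M(t,w)\le \tc(w)\,(t+w^{1/\gamma}).
\end{equation}
We \emph{define} $\tC:=\sup_w\tc(w)$, and we check below that $\tC=\tC_\gamma$.

As computed in \cite[Sec.~5.2]{BT}, the mean number of rooted chains of size $k$ in $[0,t]\times\bbR$ is
\[
\frac{(2\Gamma(1+\gamma))^k\,t^{k(1+\gamma)}}{\Gamma(k(1+\gamma)+1)}\le\Big(\frac{\overline C t}{k}\Big)^{k(1+\gamma)},
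\qquad \overline C:=\frac{e}{1+\gamma}\big(2\Gamma(1+\gamma)\big)^{1/(1+\gamma)},
\]
where we used $\Gamma(z+1)\ge(z/e)^z$. Summing over the first point of a chain gives
\begin{equation}\label{firstmoment}
\bbP(M(t,w)>k)\le tw\,(\overline Ct/k)^{k(1+\gamma)} .
\end{equation}
On the other hand, one can build a chain by repeatedly waiting a time $w^{1/\gamma}$ and then taking the next point of the strip. Together these two facts give
\begin{equation}\label{cbounds}
(w^{1/\gamma}+1/w)^{-1}\le\tc(w)\le\tC\le\overline C .
\end{equation}

Put $b:=x/(At^\gamma)$, and let $G(T)$ be the largest size of a rooted chain in $[0,T]\times[-bT^\gamma,bT^\gamma]$. Multiply times by $T_m/t$ and positions by $(T_m/t)^\gamma/A$. This maps $[0,t]\times[-x,x]$ onto the above box with $T=T_m$, which has area $m$, and it turns $A$ into $1$. So $G(T_m)$ is the version of $\cL_m$ with a Poisson number of points, of mean $m$. This Poisson law has median $m$, and adding points cannot decrease the optimum. Hence, for all $k$,
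\begin{equation}\label{depoisson}
\bbP(\cL_m\ge k)\le2\,\bbP(G(T_m)\ge k),\qquad \bbP(\cL_m\le k)\le2\,\bbP(G(T_m)\le k).
\end{equation}

\subsection{Lower bound}

Given $\gep>0$, choose $w,\tau$ with $\bbE M(\tau,w)\ge(\tC-\gep/2)(\tau+w^{1/\gamma})$. In $\bbR\times[0,w]$, concatenate optimal chains of blocks of duration $\tau$, with a gap $w^{1/\gamma}$ before and after each block. Chernoff's bound for i.i.d.\ non-negative variables gives, for large $T$,
\begin{equation}\label{LLNlower}
\bbP\big(\min\{\cL(T),G(T)\}\le(\tC-\gep)T\big)\le e^{-cT}.
\end{equation}

\subsection{Upper bound for $\gamma\ge1$}

Here $(s+t)^\gamma\ge s^\gamma+t^\gamma$, so any subset of a chain is a chain. In particular, a chain from $z$ to $z'$ and a chain from $z'$ to $z''$ form a chain from $z$ to $z''$. Chains from $(0,0)$ to $(t,0)$ have their positions in $[-t^\gamma,t^\gamma]$, so concatenation gives $\bbE\cL(t)\le\tc(2t^\gamma)\,t\le\tC t$. With \eqref{LLNlower}, we get
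\begin{equation}\label{L1}
\cL(t)/t\to\tC\quad\text{in }L^1 .
\end{equation}

Let $T'=(1+\gep)T$, and cover $[-bT^\gamma,bT^\gamma]$ by a bounded number of intervals of length $(\gep T)^\gamma$. A chain counted in $G(T)$ goes from $(0,0)$ to $(T',y)$, where $y$ is the centre of one of them. For a given $y$, let $\zeta$ be the probability that some chain from $(0,0)$ to $(T',y)$ has at least $(\tC+\gep)T'$ points. By reflection and independence, $\zeta^2\le\bbP(\cL(2T')\ge2(\tC+\gep)T')\to0$. So $G(T)/T\to\tC$ in probability, and $\cL_m/T_m\to\tC$ in probability by \eqref{depoisson}.

Finally, $\cL_m$ is the size of the largest subset of $m$ independent points having a hereditary property. For such a variable, \cite{BLM} gives
\[
\bbP(|\cL_m-\bbE\cL_m|\ge u)\le2\exp\big(-u^2/(2\bbE\cL_m+2u/3)\big).
\]
It follows that $\bbE\cL_m/T_m\to\tC$, and then that $\cL_m/T_m\to\tC$ a.s., by the Borel--Cantelli lemma.

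\subsection{Upper bound for $\gamma<1$}

Chains can no longer be concatenated through a deterministic point, so we join them through points of $\gU$.

\begin{lemma}\label{lem:sweep}
Let $I$ be an interval of length $w\ge1$. Let $M'$ be the largest size of a chain in $[0,t]\times\bbR$ whose first and last positions are in $I$. Then $\bbE M'\le\tC(t+24w)$.
\end{lemma}

\begin{proof}
By monotone convergence, we may restrict all positions to a bounded interval containing $I$. Divide $I$ into $k=\lceil2w\rceil\le3w$ equal cells, of length between $1/3$ and $1/2$. A \emph{sweep} visits the cells $1,2,\dots,k,k-1,\dots,1$ in turn: each time, it waits one time unit and takes the next point of $\gU$ in the cell. It ends with one more unit of waiting. Its duration is a stopping time of mean at most $4(2k-1)+1\le24w$.

A point in $I$ before the sweep can be joined to any point in $I$ after it: enter the sweep on its way up and leave it on its way down. Now alternate sweeps with blocks of duration $t$. By the strong Markov property and the law of large numbers, this produces a chain in a fixed strip which collects at least $\bbE M'/(t+24w)$ points per unit time. This rate is at most $\tC$.
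\end{proof}

Taking $I=[-t^\gamma,t^\gamma]$ gives $\bbE\cL(t)\le\tC t+o(t)$, so \eqref{L1} holds in this case too. Next let $w=2bT^\gamma$, $k=\lceil T^{(1-\gamma)/2}\rceil$ and $\tau=T/k$, so that $w=o(\tau)$. Then $G(T)$ is at most a sum of $k$ independent copies of $M(\tau,w)$. Each has mean at most $\tC\tau+o(\tau)$ by Lemma~\ref{lem:sweep}, and exceeds $3\overline C\tau$ with probability at most $e^{-c\tau}$ by \eqref{firstmoment}. Hoeffding's inequality for the truncated variables gives, for large $T$,
\[
\bbP(G(T)\ge(\tC+\gep)T)\le ke^{-c\tau}+e^{-ck}.
\]
With \eqref{depoisson}, \eqref{LLNlower} and the Borel--Cantelli lemma, this ends the proof of Theorem~\ref{thm:LLN}.\qed

\section{Cutting a chain at its long jumps}\label{sec:pieces}

In this section and the next one, $\gamma>1$.

\subsection{Successive chains and excess}

Non-empty chains $\Delta_1,\dots,\Delta_N$ are \emph{successive} if each one ends strictly before the next one starts. Let $\cA_1,\dots,\cA_N$ be measurable families of non-empty chains of a bounded region. Then
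\begin{equation}\label{BK}
\bbP\big(\gU\text{ contains successive chains }\Delta_i\in\cA_i,\ 1\le i\le N\big)\le\prod_{i=1}^N\bbP\big(\gU\text{ contains a chain of }\cA_i\big).
\end{equation}
This is an elementary case of the BK inequality \cite{BK}. Indeed, let $\sigma_0=-\infty$, and let $\sigma_i$ be the earliest ending time of a chain of $\cA_i$ starting after $\sigma_{i-1}$. The event on the left is $\{\sigma_N<\infty\}$, and one applies the strong Markov property at each $\sigma_i$.

Fix a speed $v\in[1/2,\tC]$. The \emph{excess} of a non-empty chain with times $t_1<\dots<t_k$ is
\[
\ex(\Delta):=k/v-(t_k-t_1).
\]
For $\tau,W>0$ we set
\[
Q:=[0,\tau]\times[0,3W],\qquad q(u):=\bbP\big(Q\text{ contains a chain of excess at least }u\big).
\]
Appending a point raises the excess by at most $1/v\le2$, and the excess of a concatenation is at most the sum of the excesses. Let $u>0$. From a chain of excess at least $k(u+2)$, we can therefore remove $k$ times the shortest initial segment of excess at least $u$. By \eqref{BK},
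\begin{equation}\label{submult}
q(k(u+2))\le q(u)^k\qquad\text{for all integers }k\ge1 .
\end{equation}

\subsection{An energy-entropy bound}

The \emph{slabs} are the sets $[i\tau,(i+1)\tau)\times\bbR$, $i\ge0$. A chain is \emph{$W$-narrow} if all its positions are within distance $W$ of the first one. A \emph{piece} is a non-empty $W$-narrow chain contained in one slab. The next lemma is a union bound of the type used for greedy lattice animals \cite{CGGK}.

\begin{lemma}\label{lem:entropy}
Let $\varphi\ge0$ be a measurable translation invariant function of chains. Suppose that, for some $B\ge1$ and all $u>0$,
\[
\bbP\big(Q\text{ contains a chain with }\varphi\ge u\big)\le Be^{-u}.
\]
Let $\gep\in(0,1/2]$, $n\ge1$ and $h\ge0$. With probability at least $1-e^{-h}$, every sequence of successive pieces $\Delta_1,\dots,\Delta_N$ in the first $n$ slabs satisfies
\[
(1-\gep)\sum_{i=1}^N\varphi(\Delta_i)\le(1+\gep)\sum_{i=1}^N\log\Big(2+\frac{|y_i-y_{i-1}|}W\Big)+N\log\frac{100B}{\gep^2}+n+h,
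\]
where $y_i$ is the first position of $\Delta_i$ and $y_0=0$.
\end{lemma}

\begin{proof}
Record $N$, the slabs of the pieces (at most $2^{N+n}$ choices), and the integers $z_i=\lfloor y_i/W\rfloor$ and $u_i=\lfloor\varphi(\Delta_i)\rfloor$. These data place each piece in a given translate of $Q$. By \eqref{BK}, they are realized with probability at most $B^Ne^{-\sum u_i}$. If they come from a sequence violating the inequality, then
\[
B^Ne^{-\sum u_i}\le e^{-n-h}\prod_{i=1}^N\frac{e\gep^2}{100}\,e^{-\gep u_i}\,(1+|z_i-z_{i-1}|)^{-1-\gep}.
\]
We have $\sum_{u\ge0}e^{-\gep u}\le2/\gep$ and $\sum_{z\in\bbZ}(1+|z|)^{-1-\gep}\le3/\gep$. So the sum over all such data is at most $e^{-h}(2/e)^n\sum_{N\ge1}(12e/100)^N\le e^{-h}$.
\end{proof}

\subsection{The decomposition at scale $s$}\label{sec:decomp}

Let $\Delta=\{(t_k,x_k)\}$ be a rooted chain in $[0,T]\times\bbR$, and let $(t_0,x_0)=(0,0)$. The \emph{cost} of its $k$-th step is $d_k:=|x_k-x_{k-1}|^{1/\gamma}\le t_k-t_{k-1}$. For $s>0$, define
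\[
J_\Delta(s):=\sum_k\min\{1,(d_k/s)^\gamma\}\le T/s .
\]
Given $s,\tau>0$, we put
\[
W:=\gamma s^\gamma,\qquad n:=\lceil T/\tau\rceil .
\]
We read $\Delta$ in time order, and we start a new piece at the $k$-th point if
\begin{itemize}
\item[(a)] it is the first point of $\Delta$ in its slab, or
\item[(b)] $d_k\ge s$, or
\item[(c)] $x_k$ is at distance more than $W$ from the first position of the current piece.
\end{itemize}
This gives successive pieces $\Delta_1,\dots,\Delta_N$. Let $c_i$ be the cost of the step entering $\Delta_i$, and let $N'$ be the number of indices with $c_i<s$.

A step of type (b) contributes $1$ to $J_\Delta(s)$. If (c) occurs without (b), the steps from the first point of the current piece to the $k$-th point all cost less than $s$, so together they contribute more than $W/s^\gamma=\gamma$. All these sets of steps are disjoint. Hence at most $J_\Delta(s)$ pieces are not the first of their slab, and
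\begin{equation}\label{count}
N\le n+J_\Delta(s),\qquad N'\le n+J_\Delta(s)/\gamma .
\end{equation}
The durations of the pieces and the costs $c_i$ add up to at most $T$, so
\begin{equation}\label{budget}
|\Delta|/v-T+\sum_ic_i\le\sum_i\ex(\Delta_i).
\end{equation}
Since $|y_i-y_{i-1}|\le W+c_i^\gamma$, for every $\rho\ge s$ we have
\begin{equation}\label{jumpentropy}
\log\Big(2+\frac{|y_i-y_{i-1}|}{\gamma\rho^\gamma}\Big)\le2+\gamma\log_+(c_i/\rho).
\end{equation}
Finally, for $\lambda\ge1$, separating the steps according to whether $d_k\ge\lambda s$ gives
\begin{equation}\label{Jrec}
J_\Delta(2\lambda s)\le2^{-\gamma}J_\Delta(s)+\#\{i: c_i\ge\lambda s\}.
\end{equation}

Let $\Delta^T$ be a measurably chosen optimal chain for $\cL(T)$. We write \emph{w.h.p.}\ for ``with probability tending to $1$ as $T\to\infty$, the other parameters being fixed'', and we define
\[
j(s):=\inf\{z: J_{\Delta^T}(s)\le zT\text{ w.h.p.}\}\le1/s .
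\]

\section{Proofs of the fluctuation results}\label{sec:proofs}

Let $\ell\ge1$ be an integer and $r=(\ell w)^{1/\gamma}$. Every chain in $[r,r+t]\times[0,\ell w]$ goes from $(0,0)$ to $(t+2r,0)$. Dividing this rectangle into $\ell$ strips of width $w$, we get
\begin{equation}\label{stack}
\bbP\big(\cL(t+2r)<k\big)\le\bbP\big(M(t,w)<k\big)^\ell .
\end{equation}
The same bound holds for $G(t+2r)$ if $r^\gamma\le b(t+2r)^\gamma$. Parallel strips are a standard tool for lower tails in LPP, see e.g.\ \cite{GH}. The particular feature here is that $r$ grows only like $\ell^{1/\gamma}$.

\subsection{Proof of Proposition~\ref{prop:two}}

Let $Z$ be the limit. If the conclusion fails, there are $u,\zeta>0$ such that $\bbP(M(t,2w_t)\ge\tC t-ut^{1/3})\ge\zeta$ along a sequence $t\to\infty$. For fixed $\ell$ we have $(2\ell w_t)^{1/\gamma}=o(t^{1/3})$, so \eqref{stack} gives $\bbP(Z<-u-1)\le(1-\zeta)^\ell$. As $\ell$ is arbitrary, $Z$ is bounded from below, a contradiction.\qed

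\subsection{Proof of Theorem~\ref{thm:tail}}

We take $v=\tC$ and $W=\gamma s^\gamma$.

\smallskip\noindent
\emph{Step 1: short chains have small excess.} We claim that for each $\eta>0$ there is $\kappa_0>0$ such that, for all large $s$,
\begin{equation}\label{noburst}
q(\eta s)\le 1/e\qquad\text{whenever }\tau\le\kappa_0s^{1/\chi}.
\end{equation}
By monotonicity we may take $\tau=\kappa_0s^{1/\chi}$. Let $a=\eta s/8$. Then $a\le\tau$ for large $s$, and the ratio $a/\tau^\chi=\eta/(8\kappa_0^\chi)$ is large when $\kappa_0$ is small. By tightness, we may thus assume that
\begin{equation}\label{typical}
\bbP\big(\cL(t)\ge\tC(t-a)\big)\ge1/2\qquad\text{for all }t\in[\tau,3\tau].
\end{equation}
Cover $[0,3W]$ by $k=\lceil3\gamma(8/\eta)^\gamma\rceil$ intervals of length $a^\gamma$, and suppose that $q(\eta s)>1/e$. Then there are two of these intervals, $I$ and $I'$, such that with probability at least $\zeta:=1/(ek^2)$ some chain of $Q$ starts in $I$, ends in $I'$ and has excess at least $8a$. Fix $y\in I$ and $y'\in I'$.

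Let $\sigma$ be the earliest ending time of such a chain. We append an optimal chain from $(\sigma+a,y')$ to $(3\tau,y')$, and use \eqref{typical} and the strong Markov property. With probability at least $\zeta/2$, we obtain a chain which starts in $I$ at some time $\alpha\in[0,\tau]$, can be followed by $(3\tau,y')$, and has at least $\tC(3\tau-\alpha+6a)$ points.

The largest $\alpha$ for which there is a chain with these three properties is a stopping time for the reversed filtration. We prepend an optimal chain from $(-2\tau,y)$ to $(\alpha-a,y)$, and use \eqref{typical} again. With probability at least $\zeta/4$, some chain from $(-2\tau,y)$ to $(3\tau,y')$ then has at least $\tC(5\tau+4a)$ points. Following it by an independent reflected copy, we get
\[
\bbP\big(\cL(10\tau)\ge\tC(10\tau+8a)\big)\ge(\zeta/4)^2 .
\]
Since $\zeta$ does not depend on $\kappa_0$, this contradicts tightness if $\kappa_0$ is small. This proves \eqref{noburst}.

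\smallskip\noindent
\emph{Step 2: long jumps are rare.} Let $s$ be large and $\tau\le\kappa_0s^{1/\chi}$. By \eqref{noburst} and \eqref{submult}, the function $\varphi=\ex_+/(2\eta s)$ satisfies the assumption of Lemma~\ref{lem:entropy} with $B=e$. Decompose $\Delta^T$ at scale $s$, and write
\[
J=J_{\Delta^T}(s),\qquad X=\sum_i\ex(\Delta_i)_+,\qquad R=\sum_ic_i .
\]
We apply the lemma with $\gep=1/2$ and $h=n$, together with \eqref{count}, \eqref{jumpentropy} and $\log_+z\le z$. This gives $X\le K\eta\,(s(n+J)+R)$ w.h.p., where $K$ depends only on $\gamma$. By \eqref{budget} and \eqref{L1}, we also have $R\le X+\eta sn$ w.h.p. So if $K\eta\le1/2$,
\begin{equation}\label{XR}
X+R\le K_1\eta\, s\,(n+J)\qquad\text{w.h.p.},
\end{equation}
where $K_1$ depends only on $\gamma$.

Since $\gamma>1/\chi$, we can fix $\eta$ so small that in addition $2^{-\gamma}+K_1\eta<2^{-1/\chi}$. At most $R/s$ indices satisfy $c_i\ge s$. Hence \eqref{Jrec} with $\lambda=1$ and \eqref{XR} with $\tau=\kappa_0s^{1/\chi}$ give
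\[
j(2s)\le(2^{-\gamma}+K_1\eta)\,j(s)+\kappa_0^{-1}s^{-1/\chi}
\]
for all large $s$. Iterating, we find $D<\infty$ such that $j(s)\le Ds^{-1/\chi}$ for all large $s$.

\smallskip\noindent
\emph{Step 3: confinement.} Now let $\kappa=\min\{\kappa_0,1/(4D)\}$ and $\tau=\kappa s^{1/\chi}$, with $s$ large, so that in particular $\tau>10s$. Then w.h.p.\ $J\le n/3$, and $X+R\le2sn$ by \eqref{XR}. Call a chain \emph{long} if it has at least $\tC(\tau-10s)$ points, and let $P>0$ be the probability that $Q$ contains a long chain. We claim that $P$ is bounded from below uniformly in $s$.

Apply Lemma~\ref{lem:entropy} with $B=1$, $\gep=1/2$ and $h=n$ to the function equal to $\log(1/P)$ on long chains and to $0$ on the others. We get, w.h.p.,
\[
\log(1/P)\,\#\{i:\Delta_i\text{ is long}\}\le K(n+J+R/s)\le K_2n,
\]
where $K_2$ depends only on $\gamma$. Suppose that $P<e^{-4K_2}$. Then at most $n/4$ slabs contain a long piece, and at most $J\le n/3$ slabs contain two pieces or more. So at least $n/3$ of the $n$ slabs contain fewer than $\tC(\tau-10s)$ points of $\Delta^T$. In any other slab, the number of points divided by $\tC$ is at most $\tau$ plus the sum of the excesses of its pieces. Thus, w.h.p.,
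\[
|\Delta^T|/\tC\le n\tau-10sn/3+X\le n(\tau-s).
\]
This contradicts \eqref{L1}. Therefore $P\ge P_0:=e^{-4K_2}$ for all large $s$.

\smallskip\noindent
\emph{Step 4: conclusion.} Fix an integer $\ell\ge1$. For large $t$, choose $s$ such that $t=\tau+2r$, where $\tau=\kappa s^{1/\chi}$ and $r=(3\gamma\ell)^{1/\gamma}s$. By Step~3 and \eqref{stack} with $w=3W$,
\[
\bbP\big(\cL(t)<\tC(t-2r-10s)\big)\le(1-P_0)^\ell .
\]
As $t\to\infty$ we have $s\sim(t/\kappa)^\chi$, so eventually $\tC(2r+10s)<K\ell^{1/\gamma}t^\chi$, with $K$ independent of $\ell$. Taking $\ell=\lfloor(u/K)^\gamma\rfloor$ proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:exponent}}

Throughout, $\gamma$ is larger than a suitable absolute constant, and the constants in $O(\cdot)$ are absolute. We set
\[
p:=\tfrac15\log\gamma=1/\chi,\qquad \mu:=64^{-p}=\gamma^{-0.83\ldots},\qquad \delta(s):=1-\tc(s^\gamma)/\tC .
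\]
Thus $\delta(s)$ is the relative loss of speed in a strip that a single jump can cross in time $s$. We will prove by induction on the scale that $\delta(s)/s$ and $j(s)$ are at most of order $s^{-p}$. The induction step is the following.

\begin{proposition}\label{prop:step}
Let $s\ge\gamma$ and $\theta>0$ satisfy $\delta(s/\gamma)\le\gamma^{p-1}s\theta$, and let $v=\tc((64s)^\gamma)$. For all $T>0$ and $h\ge0$, with probability at least $1-e^{-h}$, every rooted chain $\Delta$ in $[0,T]\times\bbR$ satisfies
\begin{equation}\label{step}
\frac1s\Big(\frac{|\Delta|}v-T\Big)+J_\Delta(64s)\le\frac\mu2\big(J_\Delta(s)+\theta T\big)+2+h .
\end{equation}
\end{proposition}

To prove it, we measure the excess with this speed $v$, which lies in $[1/2,\tC]$ by \eqref{cbounds}. We take
\[
W=\gamma s^\gamma,\qquad\tau=\gamma/\theta,\qquad a=s/\gamma,\qquad \ell=\lceil\gamma^{p+1}\rceil,\qquad B=3\gamma\ell^3 .
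\]
The assumption gives $\tau\delta(a)\le\ell a$, and we have $\log B=O(\log^2\gamma)$.

\subsubsection{The tail of the excess}

Define
\[
\Psi(r):=\begin{cases} r&\text{if }s\le r\le16s,\\ 16s\big(1+\log\frac r{16s}\big)&\text{if }r\ge16s.\end{cases}
\]

\begin{lemma}\label{lem:excess}
For all $r\ge s$, we have $q(\Psi(r)+40a)\le B(s/r)^\gamma$.
\end{lemma}

The idea is that, if chains of excess noticeably larger than $r$ could usually be reached by a jump of cost $r$, then jumping from one to the next would beat the speed $v$.

\begin{proof}
First let $r\le16s$, and put $u=r+40a$. Divide $[0,\tau]$ into $\ell$ equal windows, and fix two of them, possibly the same. After a time shift, they are the first and the last window of an interval $[0,\tau']$ with $\tau'\le\tau$. Call \emph{burst} a chain of excess at least $u$ which starts in the first window and ends in the last one. Let $P$ be the probability that $[0,\tau']\times[0,r^\gamma)$ contains a burst. We claim that
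\begin{equation}\label{claim}
P<1-1/\ell .
\end{equation}

Let $I_k=[0,r^\gamma)$ for even $k$ and $I_k=[r^\gamma,2r^\gamma)$ for odd $k$, and let $g=2^{1/\gamma}r+a$. The $k$-th \emph{block} is $\big(k(\tau'+g)+[0,\tau']\big)\times I_k$. If it contains a (translated) burst, we select by a fixed rule one of those that end first, and we call $\alpha_k$ and $\beta_k$ its starting and ending times. Otherwise, we let $\alpha_k=\beta_k$ be the final time of the block.

Let $I_k'\subset I_k$ be an interval of length $a^\gamma$ containing the last position of the selected burst, if there is one. The $k$-th \emph{filler} is a largest chain in
\[
[\beta_k+a,\ \alpha_{k+1}-2^{1/\gamma}r]\times I_k' .
\]
This time interval has length $F_k=\alpha_{k+1}-\beta_k-g\ge0$, and $\bbE F_k\le\tau(2/\ell+1-P)$. The gaps $a$ and $2^{1/\gamma}r$ ensure that the selected bursts and the fillers together form a chain.

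The time $\beta_k$ is a stopping time for the points in $\bbR\times I_k$, whereas $\alpha_{k+1}$ depends only on the points in the disjoint strip $\bbR\times I_{k+1}$. By the strong Markov property and \eqref{strip}, the mean size of the $k$-th filler is at least $\tc(a^\gamma)\,\bbE F_k\ge v(1-\delta(a))\,\bbE F_k$. Moreover $\bbE[\beta_k-\alpha_k+F_k]=\tau'$. So the $k$-th burst and filler have a mean total size of at least
\[
v\big(\tau'+uP-\delta(a)\,\bbE F_k\big).
\]
The whole chain lies in a strip of width $2r^\gamma\le(64s)^\gamma$, so this quantity is at most $v(\tau'+g)$, by the definition of $v$. If \eqref{claim} failed, we would get
\[
(1-1/\ell)\,u\le g+3\tau\delta(a)/\ell\le2^{1/\gamma}r+4a\le r+20a,
\]
where we used $2^{1/\gamma}\le1+1/\gamma$. Since $u/\ell\le u/\gamma\le17a$, this contradicts $u=r+40a$, and \eqref{claim} follows.

Let $q'$ be the probability that $[0,\tau']\times[0,3W)$ contains a burst. The interval $[0,r^\gamma)$ contains $k=\lfloor r^\gamma/(3W)\rfloor$ disjoint translates of $[0,3W)$, so $(1-q')^k\ge1-P>1/\ell$. Hence $(k+1)q'\le1+\log\ell\le\ell$, which gives $q'\le3\gamma\ell(s/r)^\gamma$. Summing over the at most $\ell^2$ pairs of windows proves the lemma for $r\le16s$.

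In particular $q(3s+40a)\le B3^{-\gamma}\le e^{-\gamma}$. Since $3s+40a+2\le4s$, \eqref{submult} gives $q(4ks)\le e^{-k\gamma}$ for all integers $k\geq1$. If $r=16se^y$ with $y\ge0$, we take $k=\lfloor4+4y\rfloor$. Then $4ks\le\Psi(r)$ and $k\ge\log16+y=\log(r/s)$, so $q(\Psi(r))\le(s/r)^\gamma$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:step}}

For a non-empty chain $\Delta'$, let $r(\Delta')$ be the smallest $r\ge s$ such that $\ex(\Delta')\le\Psi(r)+40a$. Decompose $\Delta$ at scale $s$ and put $r_i=r(\Delta_i)$. We compare the numbers $r_i$ with the costs $c_i$, by applying Lemma~\ref{lem:entropy} with several widths.

For $\rho\in[s,16s]$, let $\varphi_\rho(\Delta')=\gamma\log_+(r(\Delta')/\rho)$ if $\Delta'$ is $W$-narrow, and $\varphi_\rho(\Delta')=0$ otherwise. A $W$-narrow chain of $[0,\tau]\times[0,3\gamma\rho^\gamma]$ lies in one of at most $4(\rho/s)^\gamma$ fixed translates of $Q$. By Lemma~\ref{lem:excess} with $r=\rho e^{u/\gamma}$, the probability that this rectangle contains a chain with $\varphi_\rho\ge u>0$ is at most $4Be^{-u}$.

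So Lemma~\ref{lem:entropy} applies to $\varphi_\rho$, with the width $\gamma\rho^\gamma\ge W$ in place of $W$. We use it with $\gep=1/\gamma$ and with $h+\log(4\gamma)$ in place of $h$, for each of the at most $4\gamma$ values $\rho=se^{k/\gamma}\le16s$, $k=0,1,\dots$ We then insert \eqref{jumpentropy} and divide by $\gamma-1$. With probability at least $1-e^{-h}$, we obtain for all $\Delta$ and all these $\rho$
\begin{equation}\label{major}
\sum_i\log_+\frac{r_i}\rho\le\Big(1+\frac3\gamma\Big)\sum_i\log_+\frac{c_i}\rho+\mathcal E,
\qquad \mathcal E=O\Big(\frac{\log^2\gamma}\gamma\Big)(N+n)+\frac{2h}\gamma .
\end{equation}
Rounding $\rho$ down to the grid changes each logarithm by at most $1/\gamma$. Hence \eqref{major} holds for all $\rho\in[s,16s]$, with an error $\mathcal E$ of the same form.

Next we observe that
\[
s\log_+\frac rs+\int_s^{16s}\log_+\frac r\rho\,d\rho=
\begin{cases}\Psi(r)-s&\text{if }r\ge s,\\0&\text{if }r\le s.\end{cases}
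\]
Indeed, both sides vanish for $r\le s$ and have derivative $\min\{1,16s/r\}$ for $r>s$. Integrating \eqref{major} in this way, and using $\ex(\Delta_i)\le\Psi(r_i)+40a$, we get
\begin{equation}\label{sumex}
\sum_i\ex(\Delta_i)\le\Big(1+\frac3\gamma\Big)\sum_{i:\,c_i\ge s}\Psi(c_i)+sN'+40aN+16s\,\mathcal E .
\end{equation}
We always have $\Psi(c)\le c$, and $\Psi(c)\le\frac{1+\log2}2\,c\le0.85\,c$ when $c\ge32s$. Therefore
\[
c-(1+3/\gamma)\Psi(c)\ge s\,\mathbf 1_{\{c\ge32s\}}-96a\qquad\text{for all }c\ge s .
\]
Combining this with \eqref{budget} and \eqref{sumex}, and dividing by $s$, we find
\[
\frac1s\Big(\frac{|\Delta|}v-T\Big)+\#\{i:c_i\ge32s\}\le N'+O\Big(\frac{\log^2\gamma}\gamma\Big)(N+n)+h .
\]
We now use \eqref{Jrec} with $\lambda=32$, the bounds \eqref{count}, and $n\le1+\theta T/\gamma$. They show that the left-hand side of \eqref{step} is at most
\[
O\Big(\frac{\log^2\gamma}\gamma\Big)\big(J_\Delta(s)+\theta T\big)+2+h .
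\]
For large $\gamma$, the first factor is smaller than $\mu/2$.\qed

\subsubsection{The induction}

Let $D=2(64\gamma)^p$. We claim that
\begin{equation}\label{induction}
\delta(s)/s+j(s)\le Ds^{-p}\qquad\text{for all }s\ge1 .
\end{equation}
This holds on $[1,64\gamma]$, since the left-hand side is at most $2$. Suppose that it holds on $[1,s]$ for some $s\ge\gamma$. Then the assumption of Proposition~\ref{prop:step} is satisfied with $\theta=Ds^{-p}$. We apply \eqref{step} to $\Delta^T$ with $h=\sqrt T$, divide by $T$ and let $T\to\infty$. By \eqref{L1},
\[
\frac1s\Big(\frac{\tC}v-1\Big)+j(64s)\le\frac\mu2\big(j(s)+\theta\big)\le D(64s)^{-p}.
\]
Since $\tC/v-1\ge1-v/\tC=\delta(64s)$, this gives \eqref{induction} at $64s$, and the claim follows. In particular, Proposition~\ref{prop:step} applies to every $s\ge\gamma$ with $\theta=Ds^{-p}$.

By \eqref{depoisson}, it remains to prove the two tail bounds for $\cL(T)$ and $G(T)$, $T\ge1$. From here on, constants may depend on $\gamma$ and $b$.

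\subsubsection{Upper bound}

Let $s_k=64^k\gamma$, and let $k_*\ge0$ be the first index with $s_{k_*}\ge T^\chi$. Then $s_{k_*}\le64\gamma T^\chi$. We apply Proposition~\ref{prop:step} at each scale $s_k$, $0\le k\le k_*$, with $h+k_*-k$ in place of $h$. All the conclusions hold together with probability at least $1-2e^{-h}$.

On this event, let $\Delta$ be a rooted chain in $[0,T]\times\bbR$ with $|\Delta|\ge\tC T$. The first term of \eqref{step} is then non-negative at every scale. Put $g_k=\mu^{k_*-k}J_\Delta(s_k)$. We have $Ts_k^{-p}\le\mu^{k-k_*}$ and $2+h+k_*-k\le(2+h)\mu^{k-k_*}$. Using $J_\Delta(s_0)\le T$ and \eqref{step}, we get
\[
g_0\le\gamma^p,\qquad g_{k+1}\le\tfrac12(g_k+D)+(2+h)/\mu .
\]
Hence $J_\Delta(s_{k_*})=g_{k_*}\le K(1+h)$. Now \eqref{step} at the scale $s_{k_*}$, together with $v\le\tC$, gives
\[
|\Delta|/\tC-T\le K(1+h)\,T^\chi .
\]
Both $\cL(T)$ and $G(T)$ are sizes of rooted chains, so this proves \eqref{upper}.

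\subsubsection{Lower bound}

Let $s=T^\chi$ and $0\le t\le T$, and let $M,M'$ be independent copies of $M(t,s^\gamma)$. By \eqref{strip} and \eqref{induction},
\[
\bbE M\ge\tC(t-Ds),\qquad \bbE\max\{M,M'\}\le\bbE M(t,2s^\gamma)\le\tC(t+2s).
\]
It follows that
\[
\bbE|M-\bbE M|\le\bbE|M-M'|=2\big(\bbE\max\{M,M'\}-\bbE M\big)\le Ks,
\]
and so $\bbP(M<\tC t-Ks)\le1/2$ by Markov's inequality. For an integer $k\ge1$, we apply \eqref{stack} with $k$ strips, $r=k^{1/\gamma}s$ and $t=T-2r$. As long as $r\le\min\{1/2,b^{1/\gamma}\}\,T$, we get
\[
\bbP\big(\cL(T)<\tC T-Kk^{1/\gamma}T^\chi\big)\le2^{-k},
\]
and the same bound for $G(T)$. This proves \eqref{lower} for $u\le cT^{1-\chi}$. By monotonicity in $u$, the bound extends to $u\le\tC T^{1-\chi}$ with a larger $K$. For larger $u$ the event is empty. This ends the proof of Theorem~\ref{thm:exponent}.\qed

\appendix

\section{The value of the constant and remaining questions}\label{app}

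\subsection{Value of the constant}

Conjecture~A.1 of \cite{BT} also asks whether $\tC_\gamma$ is equal to $\frac{2^{3/2}}{1+\gamma}\Gamma(1+\gamma)^{1/(1+\gamma)}$. Taking $w=\gamma$ in \eqref{cbounds} gives
\[
\frac1{\gamma^{1/\gamma}+1/\gamma}\le\tC_\gamma\le\frac{e\,2^{1/(1+\gamma)}}{1+\gamma}\,\Gamma(1+\gamma)^{1/(1+\gamma)} .
\]
Since $e\,2^{1/18}<2^{3/2}$, the answer is negative for all $\gamma\ge17$. Both bounds tend to $1$, so $\tC_\gamma\to1$ as $\gamma\to\infty$, whereas the proposed formula tends to $2^{3/2}/e\approx1.04$. A greedy bound and a first moment bound were matched in the same way by Bollob\'as and Winkler \cite{BW}, for increasing sequences in high dimension.

\subsection{Remaining questions}

We have not decided the conjecture for $\gamma\le3$, $\gamma\neq1$. We expect it to hold for $\gamma<2$ and to fail for $\gamma>2$. By Proposition~\ref{prop:two}, Corollary~\ref{cor} would extend to all $\gamma>2$ if fluctuations of order $t^{1/3}$ were known to force transversal fluctuations at most $t^{2/3+o(1)}$. A comparison of this kind appears in \cite[Prop.~2.1]{Q} for lattice LPP with uniform weights. We do not know how to prove it for the H$_\gamma$-LPP, whose paths can cross without meeting. We also do not know the true rate at which the fluctuation exponent tends to $0$, and we have not treated the entropy-constrained models of \cite{BT}.

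\begin{thebibliography}{99}

\bibitem{ADHT} E.~Arias-Castro, D.~Donoho, X.~Huo and C.~Tovey, Connect the dots: how many random points can a regular curve pass through?, \emph{Adv. Appl. Probab.} 37 (2005).

\bibitem{AB} S.~Armstrong and A.~Bou-Rabee, Fluctuation bounds for rotationally invariant first-passage percolation, arXiv:2610.42124.

\bibitem{BBD} J.~Baik, R.~Buckingham and J.~DiFranco, Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function, \emph{Comm. Math. Phys.} 280 (2008).

\bibitem{BDJ} J.~Baik, P.~Deift and K.~Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, \emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem{BG} A.-L.~Basdevant and L.~Gerin, Longest increasing paths with Lipschitz constraints, arXiv:2001.06290.

\bibitem{BSS} R.~Basu, V.~Sidoravicius and A.~Sly, Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier, arXiv:2604.01214.

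\bibitem{BK} J.~van den Berg and H.~Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985).

\bibitem{BT} Q.~Berger and N.~Torri, Beyond Hammersley's Last-Passage Percolation: a discussion on possible local and global constraints, arXiv:1802.04046.

\bibitem{BW} B.~Bollob\'as and P.~Winkler, The longest chain among random points in Euclidean space, \emph{Proc. Amer. Math. Soc.} 103 (1988).

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, A sharp concentration inequality with applications, \emph{Random Structures Algorithms} 16 (2000).

\bibitem{CFNY} F.~Comets, R.~Fukushima, S.~Nakajima and N.~Yoshida, Limiting results for the free energy of directed polymers in random environment with unbounded jumps, arXiv:1504.04505.

\bibitem{CGGK} J.~T.~Cox, A.~Gandolfi, P.~Griffin and H.~Kesten, Greedy lattice animals I: upper bounds, \emph{Ann. Appl. Probab.} 3 (1993).

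\bibitem{GH} S.~Ganguly and M.~Hegde, Optimal tail exponents in general last passage percolation via bootstrapping \& geodesic geometry, \emph{Probab. Theory Related Fields} 186 (2023).

\bibitem{Ha} J.~M.~Hammersley, A few seedlings of research, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~1 (1972).

\bibitem{Jo} K.~Johansson, Transversal fluctuations for increasing subsequences on the plane, \emph{Probab. Theory Related Fields} 116 (2000).

\bibitem{LS} B.~F.~Logan and L.~A.~Shepp, A variational problem for random Young tableaux, \emph{Adv. Math.} 26 (1977).

\bibitem{Na} S.~Nakajima, Concentration results for directed polymer with unbounded jumps, arXiv:1603.05032.

\bibitem{Q} R.~Qian, Local jumps of Busemann functions in uniform last-passage percolation, arXiv:2612.38671.

\bibitem{VK} A.~M.~Vershik and S.~V.~Kerov, Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tables, \emph{Soviet Math. Dokl.} 18 (1977).

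\end{thebibliography}

\end{document}
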